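\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[cmtip,all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\usepackage[colorlinks, citecolor = blue, linkcolor = blue]{hyperref}

\begin{document}

\title{Links between completions of open surfaces with irreducible boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ and $S'$ be two dlt completions of a smooth quasi-projective surface, each with an irreducible boundary. A theorem of Dubouloz and Lamy asserts that they are joined by a sequence of links which modify only the boundary. We give a short proof, based on comparing the log minimal model programs that lead from an arbitrary common resolution to $S$ and to $S'$. The key point is that two contractible components of a connected boundary are disjoint unless they make up the whole boundary.
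\end{abstract}

\maketitle

\section*{Introduction}

Since the work of M.H. Gizatullin and V.I. Danilov \cite{GD}, a standard way to study an automorphism of an open surface $V$ has been to regard it as a birational map between completions of $V$ and to cut this map into simple pieces. When the completions are log Mori fiber spaces, such pieces are supplied by the log Sarkisov program of A. Bruno and K. Matsuki \cite{BM}, but its links may contract curves that meet $V$. A. Dubouloz and S. Lamy \cite{DL08,DL} showed that $V$ can be left untouched if one works instead with completions whose boundary is irreducible. The purpose of this note is to simplify the proof of their theorem.

We work over $\mathbb{C}$. A \emph{dlt completion} of a smooth quasi-projective surface $V$ is a normal projective surface $S\supset V$ such that $S\smallsetminus V$ is the support of a reduced divisor $B_S$ and the pair $(S,B_S)$ is divisorially log terminal. A birational map $S\dashrightarrow S'$ is \emph{strictly birational} if it restricts to an isomorphism between the complements of the boundaries without being itself an isomorphism.

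\begin{theorem}[Dubouloz--Lamy]\label{th:main}
Let $S$ and $S'$ be dlt completions, with irreducible boundaries, of smooth quasi-projective surfaces $V$ and $V'$. Let $f\colon V\to V'$ be an isomorphism whose extension $S\dashrightarrow S'$ is strictly birational. Then this extension is a composition of finitely many links
\[
\xymatrix@R=1.2pc{ & Z_i \ar[dl] \ar[dr] \\ S_{i-1} && S_i }
\qquad i=1,\dots,n,
\]
with $S_0=S$ and $S_n=S'$. Here the $S_i$ and the $Z_i$ are dlt completions of $V$, with one and two boundary components respectively. The two components of $B_{Z_i}$ span two $(K_{Z_i}+B_{Z_i})$-negative extremal rays, and the two arrows are the divisorial contractions of these rays.
\end{theorem}

The proofs in \cite{DL08} and \cite[\S\S 2.1--2.2]{DL} construct each link explicitly and then check that the relevant curves can be contracted. They start from the description of the singularities by Hirzebruch--Jung chains and from the minimal resolution of $f$. They locate the base points, bound the number of singular points, build a partial resolution, estimate self-intersections on singular models, and follow the change of the minimal resolution after each link. According to \cite{DL}, the theorem is also a special case of the categorical theory of log terminal pairs developed by Yu.M. Polyakova \cite{Pol}.

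Our proof uses none of these steps. We take any log resolution $X$ dominating $S$ and $S'$. Each of the morphisms $X\to S$ and $X\to S'$ is a sequence of $K+B$ extremal contractions. Follow the sequence leading to $S'$ until it is about to contract the strict transform $E$ of $B_S$, and from there head for $S$ instead. As long as three or more boundary components remain, the curves contracted on the way to $S$ do not meet $E$. So $E$ is still contractible when only two components are left, and this is the first link. Thus one arrow of the link is provided by $S$ and the other by $S'$, and no self-intersection has to be computed. The only results we quote are general facts on surfaces, listed in Section \ref{sec:dlt}, on which the original proof also relies.

The ingredients have precedents. Lemma \ref{lem:mmp} is a standard negativity argument; in \cite[\S 2.3]{DL} the fact that $S$ and $S'$ are log MMP related is described as probably well known, and is deduced from the proof of the theorem. That an extremal boundary curve has at most one neighbor is observed in \cite[\S 2.2]{DL}, and is familiar from the theory of peeling (see \cite{Pal}, and \cite{dFKX} for the effect of the minimal model program on dual complexes in any dimension). We reprove both facts. Comparing two sequences of reductions by commuting their steps is the idea behind Newman's diamond lemma \cite{New}, and relations between birational maps of log terminal pairs are studied in \cite{Pol}, which we know only through its abstract and the account in \cite{DL}. Our contribution is the observation that these two facts alone imply the theorem, by way of the exchange Lemma \ref{lem:exchange}.

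Section \ref{sec:dlt} fixes the terminology. In Section \ref{sec:algo} we prove Theorem \ref{th:main}, and then check that our construction recovers the particular factorization used in \cite{DL}. Section \ref{sec:ex} carries it out on an example.

\section{Dlt completions and their extremal contractions}\label{sec:dlt}

In this section we collect the standard facts that will be used. The surface $V$ is fixed, and a curve keeps the same name on every completion on which it is not contracted.

\subsection{Morphisms between completions}\label{sub:dom}

A dlt completion $X$ of $V$ \emph{dominates} another one $Y$ if the identity of $V$ extends to a morphism $\pi\colon X\to Y$. All morphisms below are of this kind, so all diagrams commute. We have $\pi^{-1}(V)=V$, because the inclusion $V\subset\pi^{-1}(V)$ is a section of $\pi$, hence closed as well as dense. Zariski's Main Theorem then gives the following.

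\begin{enumerate}
\item[(M1)] The curves contracted by $\pi$ are the components of $B_X$ other than the strict transforms of those of $B_Y$, and $\pi$ is an isomorphism away from them. Its fibers are connected, so $B_X$ is connected if $B_Y$ is.
\item[(M2)] If $X$ also dominates $Y'$, and every curve contracted by $X\to Y$ is contracted by $X\to Y'$, then $Y$ dominates $Y'$. Indeed, the image of $X$ in $Y\times Y'$ is finite and birational over $Y$, hence isomorphic to $Y$.
\end{enumerate}

\subsection{Dlt pairs}

Every dlt completion $X$ has the following properties.

\begin{enumerate}
\item[(D1)] The surface $X$ is $\mathbb{Q}$-factorial. The components of $B_X$ are smooth, and meet each other only in normal crossings at smooth points of $X$. If $B_X$ is irreducible, then $(X,B_X)$ is purely log terminal: every exceptional divisor over $X$ has discrepancy $>-1$. See \cite[4.11, 4.15, 5.51, 5.52]{KM}.
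\item[(D2)] (Negativity.) A nonzero $\mathbb{Q}$-divisor supported on the curves contracted by a birational morphism $X\to Y$ has negative self-intersection. See \cite[3.40]{KM}, applied on a resolution of $X$.
\item[(D3)] (Adjunction.) For a component $E$ of $B_X$,
\[
(K_X+E)\cdot E=2g(E)-2+\sum_p\Bigl(1-\frac1{m_p}\Bigr)\ \ge\ -2,
\]
where $p$ runs over the singular points of $X$ on $E$ and the $m_p\ge2$ are integers. See \cite[2.2.4]{Pro}. Only the inequality is needed for Theorem \ref{th:main}.
\item[(D4)] (Contraction.) An irreducible curve $E$ with $E^2<0$ and $(K_X+B_X)\cdot E<0$ spans an extremal ray. The contraction of this ray is a birational morphism $c\colon X\to Y$ onto a normal projective surface, its exceptional locus is $E$, and $(Y,c_*B_X)$ is dlt. See \cite[1.22, 3.7, 3.35, 3.44]{KM}.
\end{enumerate}

\begin{definition}
A component $E$ of $B_X$ is \emph{extremal} if $E^2<0$ and $(K_X+B_X)\cdot E<0$. If moreover $B_X$ is connected and reducible, the morphism $c\colon X\to Y$ of (D4) is called an \emph{elementary contraction}.
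\end{definition}

In this situation $E$ meets another component of $B_X$, so the point $c(E)$ lies on $c_*B_X$ and $Y$ is again a dlt completion of $V$. In particular, if $B_Z$ is connected and consists of two extremal components, then their elementary contractions $S\leftarrow Z\to T$ form a link in the sense of Theorem \ref{th:main}.

\section{The factorization}\label{sec:algo}

We first show that extremal components exist and that they are usually disjoint. We then deduce Theorem \ref{th:main}, and finally describe the links obtained.

\subsection{Extremal components of the boundary}

\begin{lem}\label{lem:mmp}
If a dlt completion $X$ dominates a dlt completion $S$ with irreducible boundary, then $\pi\colon X\to S$ is an isomorphism or a composition of elementary contractions.
\end{lem}

\begin{proof}
Suppose that $\pi$ is not an isomorphism, and let $C_1,\dots,C_s$ be the curves that it contracts. By (M1), $B_X$ is connected and reducible, and each $C_i$ appears in it with coefficient $1$. Since $(S,B_S)$ is purely log terminal,
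\[
K_X+B_X=\pi^*(K_S+B_S)+A,\qquad A=\sum a_iC_i,\quad a_i>0 .
\]
By (D2) we get $(K_X+B_X)\cdot A=A^2<0$. So $(K_X+B_X)\cdot C_i<0$ for some $i$, and $C_i^2<0$ by (D2) again. The elementary contraction of $C_i$ yields a dlt completion which dominates $S$ by (M2), and we conclude by induction on $s$.
\end{proof}

\begin{lem}\label{lem:disjoint}
An extremal component of $B_X$ meets at most one other component. Consequently, if $B_X$ is connected and has at least three components, then its extremal components are pairwise disjoint.
\end{lem}

\begin{proof}
If $E$ is extremal, then (D3) gives
\[
(B_X-E)\cdot E=(K_X+B_X)\cdot E-(K_X+E)\cdot E<2 .
\]
Components of $B_X$ meet at smooth points of $X$, so each neighbor of $E$ contributes at least $1$ to the left-hand side. This proves the first assertion. It follows that two extremal components which meet form a whole connected component of $B_X$.
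\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sub:proof}

All the links come from the following exchange property.

\begin{lem}\label{lem:exchange}
Let $X\to Y$ be an elementary contraction, and suppose that $X$ dominates a dlt completion $S$ with irreducible boundary. Then either $Y$ dominates $S$, or there is a link $S\leftarrow Z\to T$ such that $Y$ dominates $T$:
\[
\xymatrix@R=1.4pc{ & X \ar[r] \ar[d] \ar[dl] & Y \ar[d] \\ S & Z \ar[l] \ar[r] & T. }
\]
\end{lem}

\begin{proof}
Let $E$ be the curve contracted by $X\to Y$. If $X\to S$ contracts $E$, then $Y$ dominates $S$ by (M2). Otherwise $E$ is the strict transform of $B_S$. Use Lemma \ref{lem:mmp} to write $X\to S$ as a sequence of elementary contractions
\[
X=X_r\to X_{r-1}\to\dots\to X_2\to X_1=S,
\]
where $r\ge 2$ and the boundary of $X_k$ is connected with $k$ components. None of them contracts $E$.

Suppose that $k\ge3$ and that $E$ is extremal on $X_k$. By Lemma \ref{lem:disjoint}, the curve contracted by $X_k\to X_{k-1}$ is disjoint from $E$. This morphism is therefore an isomorphism of pairs near $E$. It changes neither $E^2$ nor $(K+B)\cdot E$, so $E$ is extremal on $X_{k-1}$.

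As $E$ is extremal on $X_r$, it is thus extremal on $Z=X_2$. Let $Z\to T$ be its elementary contraction. The morphism $Z\to S$ is the elementary contraction of the other component of $B_Z$, so $S\leftarrow Z\to T$ is a link. Finally $X\to T$ contracts $E$, so $Y$ dominates $T$ by (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Identify $V'$ with $V$ by means of $f$. Resolving the closure of the graph of $f$ in $S\times S'$, without modifying $V$, we obtain a smooth completion $X$ with simple normal crossing boundary which dominates both $S$ and $S'$. By Lemma \ref{lem:mmp}, the morphism $X\to S'$ is a sequence of elementary contractions
\[
X=Y_0\to Y_1\to\dots\to Y_m=S'.
\]
Put $T_0=S$. Applying Lemma \ref{lem:exchange} to these contractions in turn, we get dlt completions $T_1,\dots,T_m$ with irreducible boundaries such that $Y_j$ dominates $T_j$, and $T_j$ is either equal to $T_{j-1}$ or joined to it by a link. The last morphism $S'\to T_m$ is an isomorphism by (M1), since both boundaries are irreducible. So $S$ and $S'$ are joined by a finite sequence of links. Their composition is the identity on $V$, which means that it equals $f$.
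\end{proof}

\subsection{Further properties of the links}

The proof above works with any dlt completion $X$ that dominates $S$ and $S'$. The information on the boundaries from which the original proof starts can now be read off from the result.

\begin{prop}\label{prop:path}
The dual graph of $B_X$ is a tree, and the links constructed from $X$ have the following properties.
\begin{enumerate}
\item The strict transforms $E_0,\dots,E_n$ of $B_{S_0},\dots,B_{S_n}$ form the path from $B_S$ to $B_{S'}$ in this tree, and $B_{Z_i}=E_{i-1}+E_i$.
\item Each component of $B_{Z_i}$ is isomorphic to $\mathbb{P}^1$ and contains at most one singular point of $Z_i$. Hence each $S_i$ has at most two singular points.
\item For $0<i<n$, the morphisms $Z_i\to S_i$ and $Z_{i+1}\to S_i$ send their exceptional curves to distinct points.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:disjoint} and its proof, an elementary contraction deletes from the dual graph a vertex attached by a single edge, and changes nothing else. So the dual graph of $B_X$ is a tree by Lemma \ref{lem:mmp}. Each $Z_i$ is obtained from $X$ by elementary contractions, so its boundary components $E_{i-1}$ and $E_i$ are adjacent in this tree. The step $Y_{j-1}\to Y_j$ which produces the $i$-th link contracts $E_{i-1}$, and $Y_j$ dominates $S_i,\dots,S_n$. Thus the walk $E_0,\dots,E_n$ never returns to a vertex, which proves (1).

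For a component $E$ of $B_{Z_i}$, (D3) gives $0>(K_{Z_i}+B_{Z_i})\cdot E=2g(E)-1+\sum_p(1-1/m_p)$. So $g(E)=0$ and the sum has at most one term. Contracting the other component adds at most one singular point on $E$, whence (2).

The two points in (3) are the images under $X\to S_i$ of the distinct points $E_{i-1}\cap E_i$ and $E_i\cap E_{i+1}$. They are distinct because $E_i\to B_{S_i}$ is a birational morphism of smooth projective curves.
\end{proof}

By (M2), a completion dominated by $X$ is determined by the components of $B_X$ that survive on it. So (1) shows that the factorization depends only on $X$, and not on the order of the contractions. If $X$ is the minimal resolution used in \cite[\S 2.2]{DL}, we obtain exactly the factorization constructed there.

\section{Example}\label{sec:ex}

Let $V$ be the complement of the diagonal in $S=S'=\mathbb{P}^1\times\mathbb{P}^1$, and consider the automorphism of $V$ studied in \cite[\S 1.3]{DL}, which adds $1/(x-y)$ to both affine coordinates $x$ and $y$. The boundary of its minimal resolution $X$ has dual graph
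\[
\xymatrix@R=0.5pc{
C_0 \ar@{-}[dr] \\
& C_3 \ar@{-}[r] & C_2 \ar@{-}[r] & C_1 \\
C_4 \ar@{-}[ur]
}
\]
where $C_0$ and $C_4$ are $(-1)$-curves, the strict transforms of $B_S$ and $B_{S'}$, and the other components are $(-2)$-curves. One can go from $X$ to $S'$ by the elementary contractions of $C_0,C_1,C_2,C_3$, in this order.

The first of these curves is the strict transform of $B_S$, so it produces a link. Heading for $S$, we contract $C_4$, $C_1$ and $C_2$, none of which meets $C_0$, and we reach $Z_1$ with boundary $C_0+C_3$. Contracting $C_3$ gives $S$, while contracting $C_0$ gives a completion $S_1$ with boundary $C_3$. The next two curves $C_1$ and $C_2$ are already contracted on $S_1$, so they produce no link. The last curve $C_3$ produces the link $S_1\leftarrow Z_2\to S'$, where $Z_2=Y_3$ has boundary $C_3+C_4$.

\end{document}
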